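# The uniform value of zero-sum games with instantaneous moves for controlled diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Dynkin game either player can change the situation at once, and both may do so at the same moment. We study a general zero-sum game with this feature. Every $\Delta$ time units the players move a finite-valued mode by playing an arbitrary finite stochastic game, and this game drives a possibly degenerate multidimensional diffusion. We prove that the values converge as $\Delta\to0$, and that each player can guarantee the limit up to $\epsilon$ with one strategy that does not depend on $\Delta$. No ordering, priority, no-free-loop, ergodicity or Isaacs condition is imposed. The limit is the unique viscosity solution of a system derived from associated finite games, and $\epsilon$-equilibria are assembled from finitely many of these games. The result contains the discounted forms of the Bewley–Kohlberg and Mertens–Neyman theorems. For Dynkin games with unordered payoffs the system reduces to the associated game of Christensen and Lindensjö.

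## 1 Introduction

We study zero-sum games in which the players steer a diffusion and can also change the regime of the system instantly. The state consists of a position $X_t\in\mathbb R^d$ and a *mode* in a finite set $K$. At time $n\Delta$, in mode $k_n$, Player 1 (the maximizer) and Player 2 (the minimizer) simultaneously choose actions $i_n$ and $j_n$ from finite sets. Player 2 pays a lump sum $c(k_n,i_n,j_n)$, and the next mode $k_{n+1}$ is drawn from $q(\cdot\,|\,k_n,i_n,j_n)$. With $\alpha_n=(k_n,i_n,j_n,k_{n+1})$, the position then follows

$$
dX_t=\mu^{\alpha_n}(X_t)\,dt+\sigma^{\alpha_n}(X_t)\,dB_t,\qquad n\Delta\le t\le(n+1)\Delta ,
$$

where $B$ is a Wiener process. The reward under strategies $\theta_1,\theta_2$ is

$$
J_\Delta(x,k;\theta_1,\theta_2)=\mathbb E_{x,k}\sum_{n\ge0}\Big(e^{-rn\Delta}c(k_n,i_n,j_n)+\int_{n\Delta}^{(n+1)\Delta}e^{-rt}\pi^{\alpha_n}(X_t)\,dt\Big). \tag{1}
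$$

We ask what happens as $\Delta\to0$. The probabilities $q$ are *not* scaled with $\Delta$, so in the limit a move takes no time. A move may be final, as when a player stops. It may also be reversible, as when a player switches technology, and the players may then keep undoing each other's moves.

Three notions are of interest.

1. The game has a *limit value* if the values $V_\Delta$ of (1) converge as $\Delta\to0$.
2. A pair of strategies is an *$\epsilon$-Nash equilibrium* if no deviation gains more than $\epsilon$. It is *Markovian* if it uses only the current state.
3. The game has a *uniform value* $V$ if each player has, for every $\epsilon>0$, a single strategy that guarantees $V$ up to $\epsilon$ for all small $\Delta$.

The simplest example is the Dynkin game, which pays $f$, $g$ or $h$ according to whether Player 1 stops first, Player 2 stops first, or they stop together. Its classical theory assumes $f\le h\le g$; see [12]. Laraki and Solan [18] proved that a value exists without this ordering. For one-dimensional diffusions, Christensen and Lindensjö [8] identified this value with that of an associated ordered game and constructed Markovian randomized $\epsilon$-equilibria.

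When moves can be repeated, formulating the game directly in continuous time is itself problematic [23], and the limit $\Delta\to0$ is the natural definition. The existing theory relies on assumptions that play the role of the ordering: priority for one player, absence of free loops, or ergodicity of the mode. We show that none of them is needed.

### 1.1 Main contributions

(i) The game (1) has a uniform value, and hence a limit value, for arbitrary transition probabilities $q$ and in any dimension (Theorem 7). Both players may control the drift and the volatility, and the volatility may be degenerate.

(ii) The value is the unique viscosity solution of a limit system (Definition 4). Its Hamiltonian can be infinite and discontinuous. We prove a comparison principle for it that uses only monotonicity (Theorem 9).

(iii) We construct $\epsilon$-equilibria from finitely many polynomials and finitely many finite stochastic games (Construction 6). If $\Delta$ is known, the strategies are Markovian. If it is not, one real-valued counter is added.

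(iv) We compute the limit equation for Dynkin games with controls and unordered payoffs, and for a Big Match driven by a diffusion (Section 4).

(v) In Theorem 7, $q$ and $c$ do not depend on the position. Theorem 10 allows moves that do, provided their expected number is bounded. Example 4 shows that some restriction is necessary. Corollary 11 treats path-dependent payoffs.

### 1.2 Comparison with related work

Without the diffusion, (1) is a stochastic game in the sense of Shapley [22]. Its limit value exists by Bewley and Kohlberg [3], and its uniform value by Mertens and Neyman [19]. With a single mode, (1) is a discretized stochastic differential game [15], whose value in mixed strategies was obtained in [6]. Theorem 7 covers the coupling of these two models.

Several other lines of work are close.

- Neyman [20] and Sorin [25] let the stage duration vanish while the transition probabilities are of order $\Delta$. Instantaneous moves are then excluded.
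- Altman and Gaitsgory [1] study a hybrid game with a fast finite component under an ergodicity assumption. Ergodicity of the fast variable also underlies the general singular perturbation theory of Alvarez and Bardi [2]. It makes the limit independent of the fast variable, so it fails already for stopping games.
- Cardaliaguet, Laraki and Sorin [7] treat absorbing games by viscosity methods, with time as the slow variable.
- Zero-sum switching games are studied in [10, 11, 16] under no-free-loop conditions. Those papers allow switching costs that depend on the state, whereas ours are constant.
- The paper [8] is our starting point. It works directly in continuous time and allows unbounded payoffs and $r=0$, which we do not. Its associated game is the one-move case of our limit system.

The proofs use several known ideas. Semi-algebraic dependence on the discount factor comes from [3], and the counter is adapted from [19]. The Hamiltonian is a relative of the derived games of [17, 21]. Perturbed test functions are due to Evans [13], and the use of resolvents in viscosity limits is developed in [14]. Obtaining strategies from a Perron construction follows Sîrbu [24].

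Two steps are, to our knowledge, new. First, a test function that varies with the mode would act as a lump-sum payment at every move, so all modes must be tested by one function. The comparison proof therefore needs a single pair of second-order jets for all maximizing modes, which the theorem on sums does not supply. Second, our Perron construction produces a *finite* family of finite games, and this lets one counter handle all of them.

### 1.3 Structure of the paper

Section 2 specifies the model and introduces the associated finite games. Section 3 states the main results. Section 4 contains examples, and Section 5 treats position-dependent moves and path-dependent payoffs. The proofs are in Appendices A–D.

## 2 Model, equilibrium definitions and associated finite games

We write $\alpha=(k,i,j,l)$, where $l$ is the new mode, and

$$
\mathbb L^\alpha\varphi=\mu^\alpha\cdot D\varphi+\tfrac12\operatorname{tr}\big(\sigma^\alpha\sigma^{\alpha\top}D^2\varphi\big).
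$$

The value of a matrix game in mixed actions is denoted by $\operatorname{val}$, the supremum norm by $\|\cdot\|$, and the Euclidean norm of vectors and matrices by $|\cdot|$. Time may be one of the coordinates of $X$.

**Assumption (standing).**

(A1) We have $r>0$. Each $\mu^\alpha$ and $\sigma^\alpha$ is Lipschitz, and each $\pi^\alpha$ is bounded and continuous.

(A2) There is $\bar v\in\mathbb R^K$ with $\bar v_k=\operatorname{val}_{i,j}\big[c(k,i,j)+\sum_l q(l|k,i,j)\bar v_l\big]$ for all $k$.

A *strategy* is a Borel map from histories $(X_0,k_0,i_0,j_0,\dots,X_{n\Delta},k_n)$ to mixed actions. The set of strategies is thus the same for every $\Delta$. By Shapley's contraction argument, (1) has a bounded continuous value $V_\Delta$.

**Definition 1 (Equilibrium definitions).** A strategy $\theta_1$ *guarantees* a number $y$ at $(\Delta,x,k)$ if $J_\Delta(x,k;\theta_1,\theta_2)\ge y$ for all $\theta_2$. For Player 2 the inequality is reversed.

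A bounded continuous function $V:\mathbb R^d\to\mathbb R^K$ is the *uniform value* if for every $\epsilon>0$ there are $\Delta_0>0$ and strategies $\theta_1,\theta_2$ that guarantee $V_k(x)-\epsilon$ and $V_k(x)+\epsilon$, respectively, whenever $\Delta\le\Delta_0$, $|x|\le1/\epsilon$ and $k\in K$.

Such a pair is a $2\epsilon$-Nash equilibrium for all these $(\Delta,x,k)$. If the uniform value exists, then $V_\Delta\to V$ locally uniformly.

**Remark 2 (The role of (A2)).** If $c=0$, then (A2) holds with $\bar v=0$. In general (A2) is necessary for the values to stay bounded. Indeed, $V_\Delta(x,\cdot)$ lies within $\|\pi\|/r$ of the value of the game with $\pi=0$. If the latter is bounded as $\Delta\to0$, then by Shapley's equation each of its limit points satisfies (A2).

### 2.1 The associated finite games

Let $a\in\mathbb R^K$, $\lambda>0$ and $0<\Delta<1/r$, and let $\gamma=(\gamma^\alpha)$ be a vector of numbers. The *associated game* $(a,\gamma,\lambda)$ with period $\Delta$ is the finite stochastic game with Shapley equation

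$$
(1+\lambda\Delta)v_k=\lambda\Delta a_k+\operatorname{val}_{i,j}\Big[c(k,i,j)+\sum_lq(l|k,i,j)\big(\Delta\gamma^{(k,i,j,l)}+(1-r\Delta)v_l\big)\Big]. \tag{2}
$$

In this game the position is frozen and the flow payoff is $\gamma$. Play is terminated at rate $\lambda$, with payoff $a_k$ in mode $k$.

**Proposition 3.**

(i) Equation (2) has a unique solution $v(\Delta;a,\gamma,\lambda)$. For fixed $a$ and $\gamma$ it is bounded uniformly in $\Delta$ and $\lambda$.

(ii) The limit $v(0;a,\gamma,\lambda)$ as $\Delta\to0$ exists. There are $C$ and $\beta\in(0,1]$, depending on $(a,\gamma,\lambda)$, with $|\partial_\Delta v|\le C\Delta^{\beta-1}$ for small $\Delta$. Optimal mixed actions in (2) can be chosen semi-algebraically in $\Delta$.

(iii) The following limit exists in $[-\infty,\infty]$:

$$
H_k(a,\gamma):=\lim_{\lambda\to\infty}\lambda\big(v_k(0;a,\gamma,\lambda)-a_k\big).
$$

(iv) Suppose that $a_l-a_l'\le a_k-a_k'$ for all $l$, and that $H_k(a,\gamma)\ge0\ge H_k(a',\gamma')$. Then

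$$
r(a_k-a_k')\le\max_\alpha(\gamma^\alpha-\gamma'^\alpha).
$$

The limit system is $H_k=0$ for $k\in K$, in the following sense. For a $C^2$ function $\varphi$ put $\gamma^\alpha[\varphi]=\pi^\alpha+\mathbb L^\alpha\varphi$.

**Definition 4 (The limit system).** A bounded upper semicontinuous function $u:\mathbb R^d\to\mathbb R^K$ is a *subsolution* if

$$
H_k\big(a,\gamma[\varphi](x_0)\big)\ge0
$$

whenever $a\in\mathbb R^K$, $\varphi\in C^2$, $\varphi(x_0)=0$, $u_k(x_0)=a_k$, and $u_l\le a_l+\varphi$ near $x_0$ for all $l$. A *supersolution* is bounded and lower semicontinuous and satisfies the same condition with both inequalities reversed. A *solution* is a function that is both.

With one mode and $c=0$ we have $H(a,\gamma)=\operatorname{val}\gamma-ra$, and Definition 4 is the Isaacs equation in mixed actions.

## 3 Existence, construction and characterization

The idea of the construction is as follows. Player 1 holds a finite list of associated games, each paired with a polynomial in the position. In every state she looks up the entry that promises most and plays optimally in that finite game.

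Put $C_0=\|\bar v\|+(\|\pi\|+1)/r$. A *piece* is a quadruple $(\psi,a,\gamma,\lambda)$, where $(a,\gamma,\lambda)$ is an associated game and $\psi$ is a polynomial with $\psi(x)\to-\infty$ as $|x|\to\infty$. Every list also contains the *base piece*, numbered $0$:

$$
\psi^0\equiv-C_0,\qquad a^0=\bar v,\qquad\gamma^{0,(k,i,j,l)}=r\bar v_l,\qquad\lambda^0=1 .
$$

Write $v^m(\rho)=v(\rho;a^m,\gamma^m,\lambda^m)$, and note that $v^0(\rho)=\bar v$. For a list of pieces $0,\dots,N$ and $0\le\rho<1/r$, define

$$
U^\rho_k(x)=\max_{0\le m\le N}\big(\psi^m(x)+v^m_k(\rho)\big),\qquad U=U^0. \tag{3}
$$

These functions are bounded and continuous, and $U^\rho\to U$ uniformly as $\rho\to0$.

**Definition 5 (Certificates).** The list, and with it $U$, is a *lower certificate* if

$$
\lambda^m\big(v_k^m(0)-a_k^m\big)+\min_\alpha\big[\pi^\alpha(x)+(\mathbb L^\alpha-r)\psi^m(x)-\gamma^{m,\alpha}\big]>0 \tag{4}
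$$

whenever $m\ge1$ attains the maximum in $U_k(x)$. A function $U$ is an *upper certificate* if $-U$ is a lower certificate of the *mirrored game*, in which the players are exchanged and $c,\pi$ change sign.

**Construction 6 (Strategies).** Fix a lower certificate. To *play with parameter $\rho$* at $(x,k)$ means to take the smallest $m$ attaining the maximum in $U_k^\rho(x)$, and to use the optimal mixed action in mode $k$ of the associated game $m$ with period $\rho$. For $\alpha=(k,i,j,l)$ put

$$
Y^m(\rho,\alpha)=\gamma^{m,\alpha}-rv_l^m(\rho)-\lambda^m\big(v_k^m(\rho)-a_k^m\big).
$$

(a) The *Markovian strategy* always plays with parameter $\Delta$.

(b) The *counter strategy*, with constants $\kappa>0$ and $M>e$, plays at stage $n$ with parameter $\rho_n=1/(s_n\log^2s_n)$. Here

$$
s_0=M,\qquad s_{n+1}=\max\big\{M,\ s_n+Y^{m_n}(\rho_n,\alpha_n)+\kappa\big\},
$$

and $m_n$ is the piece used at stage $n$. This strategy does not involve $\Delta$.

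Player 2's strategies are obtained from the mirrored game.

By Proposition 3(ii), each probability used in (a) is either zero or of order $\Delta^b$ for a rational $b\ge0$. For a stopping action, $b=1$ corresponds to a state-dependent stopping rate as in [8], and $0<b<1$ to a rate that diverges.

**Theorem 7 (Existence, construction and characterization).** Assume (A1) and (A2).

(i) The game has a uniform value $V$. In particular, $V_\Delta\to V$ locally uniformly.

(ii) $V$ is the unique solution of the limit system. It is the supremum of all lower certificates and the infimum of all upper certificates.

(iii) For every $\epsilon>0$ there are a lower certificate, constants $\kappa,M$, and $\Delta_0>0$ such that both strategies of Construction 6 guarantee $V_k(x)-\epsilon$ for all $\Delta\le\Delta_0$, $|x|\le1/\epsilon$ and $k\in K$. The same holds for Player 2 with $V_k(x)+\epsilon$.

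The counter cannot be dispensed with: in the Big Match, no Markovian strategy is $\epsilon$-optimal for all small $\Delta$ [4]. Finite action sets cannot be replaced by compact ones either, even without a diffusion [26].

The theorem rests on two results that are also useful for identifying the value.

**Proposition 8 (Verification).** Let $U$ be a lower certificate and $\epsilon>0$. There are $\kappa$, $M$ and $\Delta_0>0$ such that both strategies of Construction 6 guarantee $U_k(x)-\epsilon$ for all $\Delta\le\Delta_0$ and all $(x,k)$.

**Theorem 9 (Comparison).** If $u$ is a subsolution and $w$ is a supersolution, then $u\le w$.

## 4 Finding the value, and examples

To find the limit equation, one solves (2), lets $\Delta\to0$, and then lets $\lambda\to\infty$.

A terminal payoff $f(X)$, with $f$ bounded and continuous, is represented by an absorbing mode $\mathsf f$. We set $\mu^\alpha=\sigma^\alpha=0$ and $\pi^\alpha=rf$ whenever the new mode is $\mathsf f$, and $c=0$ in that mode. Then $V_{\mathsf f}=f$. In an associated game at $x_0$ we have

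$$
v_{\mathsf f}=\frac{\lambda a_{\mathsf f}+rf(x_0)}{\lambda+r}.
$$

In Definition 4 we may take $a_{\mathsf f}=f(x_0)+s$ for subsolutions and $a_{\mathsf f}=f(x_0)-s$ for supersolutions, for any $s>0$.

**Example 1 (Dynkin games with controls and without ordering).** In the running mode $0$, each player either stops or chooses one of finitely many controls. The terminal payoffs are $f,g,h$ as in Section 1, and $c=0$. Put

$$
\tilde f=f\wedge(g\vee h),\qquad\tilde g=g\vee(f\wedge h).
$$

These equal $f$ and $g$ where $f\le g$. Elsewhere both equal the median of $f,g,h$. They are therefore the payoffs of the associated game in [8]. We claim that $V_0$ is a viscosity solution, in the usual sense, of

$$
\operatorname{med}\Big\{\tilde f-V_0,\ \operatorname{val}_{i,j}\big[\pi^{ij}+\mathbb L^{ij}V_0\big]-rV_0,\ \tilde g-V_0\Big\}=0, \tag{5}
$$

where $\operatorname{med}$ is the median and $i,j$ range over the controls.

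Equation (2) in mode $0$ says that the following block matrix, whose first row and column stand for stopping, has value zero:

$$
\begin{pmatrix}v_{\mathsf h}-v_0+O(\Delta)&v_{\mathsf f}-v_0+O(\Delta)\\ v_{\mathsf g}-v_0+O(\Delta)&\Delta\big(\gamma^{ij}+\lambda a_0-(\lambda+r)v_0\big)\end{pmatrix}.
$$

Now let $v_0$ denote the limit as $\Delta\to0$. Put $F=v_{\mathsf f}\wedge(v_{\mathsf g}\vee v_{\mathsf h})$ and $G=v_{\mathsf g}\vee(v_{\mathsf f}\wedge v_{\mathsf h})$.

If $v_0<F$, Player 1 makes the value positive for small $\Delta$. She stops surely if $v_0<v_{\mathsf h}$, and with a small fixed probability if $v_0<v_{\mathsf g}$. Hence $v_0\ge F$, and symmetrically $v_0\le G$.

If $v_0>F$, then $F<G$ and so $F=v_{\mathsf f}$. By never stopping, Player 2 then makes the value negative unless $\operatorname{val}\gamma+\lambda a_0\ge(\lambda+r)v_0$. Together with the symmetric statement, this gives

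$$
v_0=\operatorname{med}\Big\{F,\ \frac{\lambda a_0+\operatorname{val}\gamma}{\lambda+r},\ G\Big\}.
$$

Letting $\lambda\to\infty$ and then $s\to0$ in Definition 4 yields (5). Without controls and flow payoffs, (5) is the variational inequality of the ordered Dynkin game with payoffs $\tilde f\le\tilde g$.

**Example 2 (A Big Match driven by a diffusion).** Player 1 can only stop or continue. Player 2 chooses a control $j$, and the payoff at stopping is $f_j(X)$, where $j$ is his current control. Again $c=0$.

Multiplying a row by a positive number does not change whether a matrix game has value zero. We may therefore divide the row for continuing by $\Delta$ and obtain in the limit

$$
\min_y\max\Big\{\sum_jy_jv_{\mathsf f_j}-v_0,\ \sum_jy_j\gamma^j-ra_0-(\lambda+r)(v_0-a_0)\Big\}=0,
$$

where $y$ ranges over mixed controls. Letting $\lambda\to\infty$ and $s\to0$ shows that $V_0$ is a viscosity solution of

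$$
\min_y\max\Big\{\sum_jy_jf_j-V_0,\ \sum_jy_j\big(\pi^j+\mathbb L^jV_0\big)-rV_0\Big\}=0 .
$$

The threat of stopping does not act as a fixed obstacle here. It restricts Player 2 to a set of controls that depends on the value itself.

For instance, let $X$ be a one-dimensional Wiener process, $(f_1,f_2)=(f,0)$ with $f\ge1$, and $(\pi^1,\pi^2)=(0,r)$. The equation has the classical solution

$$
V_0(x)=\mathbb E_x\int_0^\infty r\exp\Big(-r\int_0^t\big(1+1/f(X_u)\big)\,du\Big)dt,
$$

with minimizer $y_1=V_0/f$. The maximum principle identifies this solution with the value.

**Example 3 (Switching games).** Let $k=(k_1,k_2)$, and let the players simultaneously choose the next values $i$ and $j$ of their own coordinates. Let $c(k,i,j)=c_2(k,j)-c_1(k,i)$, where each cost is nonnegative and vanishes if that player does not switch. Then (A2) holds with $\bar v=0$, so the uniform value exists. Each player's costs may depend on the other's mode, and loops of zero cost are allowed.

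## 5 Further results: position-dependent moves and path-dependent payoffs

Let $\mathcal D$ be a set of triples $(k,i,j)$ for which $q$ and $c$ are bounded continuous functions of the current position. Outside $\mathcal D$, let $q$ be constant in the position and $c=0$.

**Theorem 10 (Position-dependent moves).** Assume (A1). Suppose there is $R:K\to[0,\infty)$ such that

$$
\sum_lq(l|x,k,i,j)R(l)\le R(k)-\mathbb I\{(k,i,j)\in\mathcal D\}\qquad\text{for all }x,k,i,j.
$$

Then the game has a uniform value.

This covers noisy duels whose accuracies follow a controlled diffusion, and game options with several exercise rights and unordered payoffs. In these cases $R$ counts the remaining bullets or rights.

**Example 4 (Unrestricted dependence on the position).** Let $X_t=x+t$, and give each player a single action. In mode $0$ the flow is zero. At a position $x>0$ this mode is left with probability $e^{-1/x}$, and at $x\le0$ it is not left. On leaving, the terminal payoff is $1$ with probability $(1+\sin\log x)/2$, and $0$ otherwise. All transition probabilities are $C^\infty$.

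Start at $x=0$, put $t_\Delta=1/\log(1/\Delta)$, and fix $\eta\in(0,1)$. The exit probabilities before time $(1-\eta)t_\Delta$ sum to $O(\Delta^{\eta/(1-\eta)})$. Those before time $(1+\eta)t_\Delta$ have a sum that tends to infinity. So the exit time divided by $t_\Delta$ tends to $1$ in probability, and

$$
V_\Delta(0,0)=\tfrac12(1+\sin\log t_\Delta)+o(1)
$$

has no limit.

In this example the support of $q$ changes with the position. We do not know whether Theorem 7 extends to all Lipschitz $q$ with fixed support.

**Corollary 11 (Path-dependent payoffs).** Assume (A2). In (1), replace $\pi^\alpha(X_t)$ by a bounded process $\pi^\alpha_t$ that is progressively measurable for the filtration of $B$, and let both players observe $B$. Then the upper and lower values converge to a common limit as $\Delta\to0$.

## Appendix A Proof of Proposition 3

(i) After division by $1+\lambda\Delta$, the right side of (2) is a contraction in $v$, with modulus $(1-r\Delta)/(1+\lambda\Delta)$. Let $v,v'$ be the solutions for $(a,\gamma)$ and $(a',\gamma')$. Subtract the two equations in a mode that maximizes $v-v'$, and use that $\operatorname{val}$ is monotone and commutes with adding constants. This gives

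$$
\max_l(v_l-v_l')\le\frac{\lambda\max_l(a_l-a_l')+\max_\alpha(\gamma^\alpha-\gamma'^\alpha)}{\lambda+r}. \tag{6}
$$

By (A2), $\bar v$ is the solution for $(a^0,\gamma^0)$, for all $\Delta$ and $\lambda$. Comparison with it gives

$$
\|v-\bar v\|\le\max\{\|a-\bar v\|,\ \|\bar v\|+\|\gamma\|/r\}.
$$

(ii) We use the following standard facts [5]. Sets defined by first-order formulas in semi-algebraic data are semi-algebraic and admit semi-algebraic selections. A bounded semi-algebraic function on $(0,\delta)$ is, near $0$, a convergent power series in $\Delta^{1/N}$ for some integer $N$. A semi-algebraic function on $(0,\infty)$ has a limit in $[-\infty,\infty]$ at infinity.

The value and the optimal actions of a matrix game are semi-algebraic in its entries. Hence $v$ is semi-algebraic in $(\Delta,\lambda)$, and (ii) follows with $\beta=1/N$.

(iii) The limit in $\Delta$ is defined by a first-order formula, so $v(0;a,\gamma,\lambda)$ is semi-algebraic in $\lambda$.

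(iv) Inequality (6) persists at $\Delta=0$. It gives

$$
\lambda(v_k-a_k)-\lambda(v_k'-a_k')\le\frac{\lambda}{\lambda+r}\Big(\max_\alpha(\gamma^\alpha-\gamma'^\alpha)-r(a_k-a_k')\Big).
$$

As $\lambda\to\infty$, the left side tends to a limit in $[0,\infty]$. ∎

## Appendix B Proof of Theorem 9

We use two results on semiconvex functions.

*Alexandrov's theorem* [27, Theorem 14.25]. At almost every $x$, a semiconvex function $\phi$ has a second-order Taylor expansion, and $D\phi(x+h)=D\phi(x)+D^2\phi(x)h+o(|h|)$ along points of differentiability.

*Jensen's lemma* [9, Lemma A.3]. Let $\phi$ be semiconvex near a strict local maximum $\bar z$, and let $\delta>0$. Then the set of $z$ with $|z-\bar z|\le\delta$ at which $z\mapsto\phi(z)+\xi\cdot z$ has a local maximum for some $|\xi|\le\delta$ has positive measure.

The first result has the following consequence. If $\phi_1,\phi_2$ are semiconvex, then

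$$
D^2\phi_1=D^2\phi_2\quad\text{almost everywhere on }E=\{D\phi_1=D\phi_2\}. \tag{7}
$$

Indeed, let $x\in E$ be a Lebesgue density point of $E$ at which both functions have the expansions above. Then $(D^2\phi_1(x)-D^2\phi_2(x))h=o(|h|)$ for $x+h\in E$. By density, the matrix vanishes.

**Step 1: Regularization.** Suppose that $u\le w$ fails. Put $\zeta(x)=\log(1+|x|^2)$. There is $M_0>0$ such that $\sup_{l,x}(u_l-w_l-\beta\zeta)(x)\ge M_0$ for all small $\beta>0$. Fix such a $\beta$. For $\varepsilon>0$ define

$$
u_l^\varepsilon(x)=\sup_{x'}\Big(u_l(x')-\frac{|x-x'|^2}{2\varepsilon}\Big),\qquad w_l^\varepsilon(y)=\inf_{y'}\Big(w_l(y')+\frac{|y-y'|^2}{2\varepsilon}\Big),
$$

$$
\Phi_l(x,y)=u_l^\varepsilon(x)-w_l^\varepsilon(y)-\frac{|x-y|^2}{2\varepsilon}-\beta\zeta(x).
$$

The functions $u_l^\varepsilon$ and $-w_l^\varepsilon$ are semiconvex. The function $\max_l\Phi_l$ attains its maximum $m(\varepsilon)\ge M_0$ at a point $\bar z=(\bar x,\bar y)$, and $\bar x$ stays bounded as $\varepsilon\to0$.

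The function $m$ is nondecreasing, so it converges as $\varepsilon\to0$. Evaluating at $\bar z$ gives $m(2\varepsilon)\ge m(\varepsilon)+|\bar x-\bar y|^2/(4\varepsilon)$. Hence

$$
|\bar x-\bar y|^2/\varepsilon\to0\qquad\text{as }\varepsilon\to0. \tag{8}
$$

**Step 2: Common jets for all maximizing modes.** Fix $\varepsilon$. Call $(x,y)$ *good* if the following hold:

- every $u_l^\varepsilon$ has a second-order expansion at $x$, and every $w_l^\varepsilon$ has one at $y$;
- any two of the $u_l^\varepsilon$ with equal gradients at $x$ have equal Hessians there;
- the same is true of the $w_l^\varepsilon$ at $y$.

By (7), almost every point is good. Jensen's lemma therefore gives good points $z_n\to\bar z$ and vectors $\xi_n\to0$ such that

$$
z\mapsto\max_l\Phi_l(z)-|z-\bar z|^4+\xi_n\cdot z
$$

has a local maximum at $z_n$. Write $z_n=(x,y)$, and let $o(1)$ refer to $n\to\infty$.

Let $\mathcal M$ be the set of modes that maximize $\Phi_l(x,y)$. For each $l\in\mathcal M$, the function $\Phi_l(z)-|z-\bar z|^4+\xi_n\cdot z$ also has a local maximum at $z_n$. The first-order condition shows that $p=Du_l^\varepsilon(x)$ and $p'=Dw_l^\varepsilon(y)$ do not depend on $l\in\mathcal M$, and that

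$$
p=\frac{x-y}{\varepsilon}+\beta D\zeta(x)+o(1),\qquad p'=\frac{x-y}{\varepsilon}+o(1). \tag{9}
$$

Since the point is good, $Z=D^2u_l^\varepsilon(x)$ and $Z'=D^2w_l^\varepsilon(y)$ do not depend on $l\in\mathcal M$ either. The second-order condition gives, for all $h,h'\in\mathbb R^d$,

$$
h^\top Zh-h'^\top Z'h'\le\frac{|h-h'|^2}{\varepsilon}+\beta h^\top D^2\zeta(x)h+o(1)\big(|h|^2+|h'|^2\big). \tag{10}
$$

**Step 3: Testing.** Put $x'=x+\varepsilon p$ and $y'=y-\varepsilon p'$. For all $l$ and $h$,

$$
u_l(x'+h)\le u_l^\varepsilon(x+h)+\tfrac\varepsilon2|p|^2,\qquad w_l(y'+h)\ge w_l^\varepsilon(y+h)-\tfrac\varepsilon2|p'|^2. \tag{11}
$$

For $l\in\mathcal M$ and $h=0$ these are equalities. This is because the supremum defining $u_l^\varepsilon(x)$ is attained, and at a point of differentiability the maximizer must be $x+\varepsilon Du^\varepsilon_l(x)$. The same argument applies to $w_l^\varepsilon$.

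For $s>0$ define

$$
a_l=u_l^\varepsilon(x)+\tfrac\varepsilon2|p|^2+s\,\mathbb I\{l\notin\mathcal M\},\qquad a_l'=w_l^\varepsilon(y)-\tfrac\varepsilon2|p'|^2-s\,\mathbb I\{l\notin\mathcal M\}.
$$

Fix $k\in\mathcal M$, and take $s$ so small that $a_l-a_l'\le a_k-a_k'$ for all $l$. Note that $a_k-a_k'\ge\Phi_k(x,y)\ge M_0-o(1)$. For $\delta>0$ let

$$
\varphi(x'+h)=p\cdot h+\tfrac12h^\top Zh+\delta|h|^2,\qquad\varphi'(y'+h)=p'\cdot h+\tfrac12h^\top Z'h-\delta|h|^2 .
$$

By (11), $u_l\le a_l+\varphi$ near $x'$ for every $l$. For $l\in\mathcal M$ this follows from the common Taylor expansion, and for $l\notin\mathcal M$ from continuity and $s>0$. Moreover $u_k(x')=a_k$. In the same way, $w_l\ge a_l'+\varphi'$ near $y'$ and $w_k(y')=a_k'$. Therefore

$$
H_k\big(a,\gamma[\varphi](x')\big)\ge0\ge H_k\big(a',\gamma[\varphi'](y')\big).
$$

Apply Proposition 3(iv) and let $\delta\to0$. We obtain

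$$
\begin{aligned}
rM_0-o(1)\le\max_\alpha\Big\{&\pi^\alpha(x')-\pi^\alpha(y')+\mu^\alpha(x')\cdot p-\mu^\alpha(y')\cdot p'\\
&+\tfrac12\operatorname{tr}\big(\sigma^\alpha\sigma^{\alpha\top}(x')Z\big)-\tfrac12\operatorname{tr}\big(\sigma^\alpha\sigma^{\alpha\top}(y')Z'\big)\Big\}.
\end{aligned}
$$

**Step 4: Conclusion.** Insert (9), apply (10) to corresponding columns of $\sigma^\alpha(x')$ and $\sigma^\alpha(y')$, and let $n\to\infty$. Then $x'$ and $y'$ converge to points $\hat x$ and $\hat y$ with

$$
|\hat x-\bar x|\le|\bar x-\bar y|+\varepsilon\beta,\qquad|\hat x-\hat y|\le3|\bar x-\bar y|+\varepsilon\beta .
$$

With a constant $C$ that depends only on $d$, $\mu$ and $\sigma$, we find

$$
\begin{aligned}
rM_0\le{}&\max_\alpha|\pi^\alpha(\hat x)-\pi^\alpha(\hat y)|+C\,\frac{|\hat x-\hat y|\,|\bar x-\bar y|+|\hat x-\hat y|^2}{\varepsilon}\\
&+C\beta\Big((1+|\hat x|)|D\zeta(\bar x)|+(1+|\hat x|)^2|D^2\zeta(\bar x)|\Big).
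\end{aligned}
$$

As $\varepsilon\to0$, the first two terms vanish by (8) and the boundedness of $\bar x$. The functions $(1+|x|)|D\zeta(x)|$ and $(1+|x|)^2|D^2\zeta(x)|$ are bounded. Hence $rM_0\le C'\beta$, with $C'$ independent of $\beta$. This is false for small $\beta$. ∎

## Appendix C Proofs of Proposition 8 and Theorem 7

Let $X^\alpha$ be the diffusion with the fixed coefficients $\mu^\alpha,\sigma^\alpha$, and put

$$
P_\Delta^\alpha\phi(x)=\mathbb E_x\Big(\int_0^\Delta e^{-rt}\pi^\alpha(X_t^\alpha)\,dt+e^{-r\Delta}\phi(X_\Delta^\alpha)\Big).
$$

The next lemma allows the parameter $\rho$ to differ from the true period $\Delta$.

**Lemma 12.** For every lower certificate there are $\kappa>0$ and $\Delta_1>0$ with the following property. Let $\Delta,\rho\in(0,\Delta_1]$. Suppose Player 1 plays with parameter $\rho$ at $(x,k)$, using piece $m$, and Player 2 uses any action $j$. Then

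$$
\mathbb E\big[c(k,i,j)+P_\Delta^\alpha U_l^\rho(x)\big]\ge U_k^\rho(x)+(\Delta-\rho)\,\mathbb E\,Y^m(\rho,\alpha)+\kappa\Delta, \tag{12}
$$

where the expectation is over $i$ and $l$.

*Proof.* Write $v=v^m(\rho)$ and $Y=Y^m(\rho,\alpha)$. Optimality of Player 1's mixed action in (2) means that

$$
\mathbb E[c(k,i,j)+v_l]\ge v_k-\rho\,\mathbb E\,Y. \tag{13}
$$

Since $U_l^\rho\ge\psi^m+v_l$ everywhere and $U_k^\rho(x)=\psi^m(x)+v_k$, it suffices to show that

$$
P_\Delta^\alpha(\psi^m+v_l)(x)\ge\psi^m(x)+v_l+\Delta(Y+\kappa). \tag{14}
$$

If $m=0$, then $v=\bar v$ and $Y=0$. By the choice of $C_0$, the left side of (14) is at least $\bar v_l-C_0+(1-e^{-r\Delta})/r$. So (14) holds for $\kappa\le1/2$ and small $\Delta$.

Now let $m\ge1$. Let $S^\rho$ be the set of $(x,k,m)$ such that $m\ge1$ attains the maximum in $U_k^\rho(x)$. Because $\psi^m\to-\infty$ and $U^\rho\ge\bar v-C_0$, all these sets lie in one compact set. As $\rho\to0$, every limit point of elements of $S^\rho$ belongs to the compact set $S^0$, on which (4) holds. Hence there is $\kappa\in(0,1/2]$ such that, for small $\rho$ and $(x,k,m)\in S^\rho$,

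$$
\lambda^m\big(v_k^m(\rho)-a_k^m\big)+\min_\alpha\big[\pi^\alpha(x)+(\mathbb L^\alpha-r)\psi^m(x)-\gamma^{m,\alpha}\big]\ge2\kappa. \tag{15}
$$

Itô's formula and the standard moment bounds for Lipschitz equations give

$$
P_\Delta^\alpha(\psi^m+v_l)(x)=\psi^m(x)+v_l+\Delta\big[\pi^\alpha(x)+(\mathbb L^\alpha-r)\psi^m(x)-rv_l\big]+o(\Delta),
$$

uniformly for $x$ in compact sets and bounded $v_l$. By (15) the bracket is at least $Y+2\kappa$. This proves (14) for small $\Delta$. ∎

**Proof of Proposition 8.** Let $\mathcal R_n$ be the reward of stage $n$, discounted to time $n\Delta$. Let $\mathbb E_n$ denote conditional expectation given everything that precedes the $n$th move. Suppose that $(\Xi_n)$ is adapted, integrable and uniformly bounded above, and that

$$
\mathbb E_n\big[\mathcal R_n+e^{-r\Delta}\Xi_{n+1}\big]\ge\Xi_n\qquad\text{for all }n. \tag{16}
$$

Summation then gives $J_\Delta\ge\Xi_0$.

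*The Markovian strategy.* By (12) with $\rho=\Delta$, inequality (16) holds for $\Xi_n=U_{k_n}^\Delta(X_{n\Delta})$. Since $U^\Delta\to U$ uniformly, the claim follows.

*The counter strategy.* Take $\kappa$ from Lemma 12. Let $b$ be a bound for $|Y^m(\rho,\alpha)|+\kappa$ over all $m$, $\alpha$ and $\rho\le\Delta_1$. Put $\rho(s)=1/(s\log^2s)$, which is the derivative of $-1/\log s$.

For $s\ge e$ we have $|\rho'(s)|\le3\rho(s)/s$. Proposition 3(ii) gives, for each of the finitely many pieces,

$$
\Big|\frac{d}{ds}v^m(\rho(s))\Big|\le3C\rho(s)\,s^{-\beta}(\log s)^{2-2\beta}=o(\rho(s))\qquad(s\to\infty).
$$

Also $\rho(s')/\rho(s)\to1$ as $s\to\infty$, uniformly for $|s'-s|\le b$. For all large $M$ we therefore have $\rho(M)\le\Delta_1$ and, whenever $s,s'\ge M$ and $|s'-s|\le b$,

$$
\big\|U^{\rho(s')}-U^{\rho(s)}\big\|\le\frac\kappa2\rho(s),\qquad\frac1{\log s}-\frac1{\log s'}\ge\rho(s)(s'-s)-\frac\kappa2\rho(s). \tag{17}
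$$

Let $\Delta\le\Delta_0:=\rho(M+b)$ and $Y_n=Y^{m_n}(\rho_n,\alpha_n)$. Note that $|s_{n+1}-s_n|\le b$. Define

$$
\Xi_n=U_{k_n}^{\rho_n}(X_{n\Delta})-\frac1{\log s_n}-\Delta s_n,\qquad z_n=s_{n+1}-s_n-Y_n-\kappa\ge0 .
$$

The two terms subtracted in $\Xi_{n+1}$ are positive, so omitting their discount factor only decreases the left side of (16). Using this, then (17) and (12), we get

$$
\begin{aligned}
\mathbb E_n\big[\mathcal R_n+e^{-r\Delta}\Xi_{n+1}\big]
&\ge\Xi_n+(\Delta-\rho_n)\,\mathbb E_nY_n+\kappa\Delta-\kappa\rho_n+(\rho_n-\Delta)\,\mathbb E_n[s_{n+1}-s_n]\\
&=\Xi_n+(\rho_n-\Delta)\,\mathbb E_nz_n .
\end{aligned}
$$

If $s_n\le M+b$, then $\rho_n\ge\Delta$. If $s_n>M+b$, then $z_n=0$. In both cases (16) holds. Consequently

$$
J_\Delta\ge U_k^{\rho(M)}(x)-\frac1{\log M}-\frac1{\log^2M},
$$

and the right side is at least $U_k(x)-\epsilon$ for large $M$. ∎

The proof conditions on the entire past. The guarantees therefore also hold against an opponent who observes the path of $B$.

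**Proof of Theorem 7.** Let $\underline V$ be the supremum of all lower certificates and $\overline V$ the infimum of all upper certificates. The base piece alone is a certificate. Proposition 8, applied to the game and to its mirror, gives

$$
\bar v-C_0\le\underline V\le\liminf_{\Delta\to0}V_\Delta\le\limsup_{\Delta\to0}V_\Delta\le\overline V\le\bar v+C_0. \tag{18}
$$

The function $\underline V$ is lower semicontinuous.

Joining two lists can only shrink the set on which a given piece attains the maximum. So the maximum of two lower certificates is again a lower certificate. A finite covering argument then gives the following fact.

$(*)$ If $\phi$ is continuous and $\phi_l<\underline V_l$ on a compact set for all $l$, then some lower certificate satisfies $U_l>\phi_l$ on that set for all $l$.

*Step 1: $\underline V$ is a supersolution.* Suppose it is not. Then there are $x_0,k,a,\varphi$ with $\varphi(x_0)=0$, $\underline V_k(x_0)=a_k$, and $\underline V_l\ge a_l+\varphi$ near $x_0$ for all $l$, such that $H_k(a,\gamma)>0$ for $\gamma=\gamma[\varphi](x_0)$. Write $v^{(\lambda)}=v(0;a,\gamma,\lambda)$, and choose $\delta>0$ with

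$$
\lambda\big(v^{(\lambda)}_k-a_k\big)>3\delta\qquad\text{for all large }\lambda. \tag{19}
$$

Choose $\eta>0$ with $2\eta\max_\alpha|\sigma^\alpha(x_0)|^2<\delta$. Let $Q$ be the second-order Taylor polynomial of $\varphi$ at $x_0$. Since $\underline V$ is bounded, there is $L>0$ such that

$$
\chi(x)=Q(x)-\eta|x-x_0|^2-L|x-x_0|^4
$$

satisfies $a_l+\chi\le\underline V_l$ on all of $\mathbb R^d$, for every $l$. Put

$$
\chi_1(x)=\chi(x)-\eta|x-x_0|^2,\qquad\psi=\chi_1-\frac{3\delta}{\lambda},\qquad\omega=\min_\alpha\big[\pi^\alpha+(\mathbb L^\alpha-r)\chi_1-\gamma^\alpha\big].
$$

By Proposition 3(i) there is a compact set $\mathcal C$, independent of $\lambda$, outside which $\psi+v_l^{(\lambda)}<\bar v_l-C_0$ for all $l$. The function $\omega$ is continuous, and $\omega(x_0)>-\delta$ by the choice of $\eta$. We can therefore fix $\lambda$ so large that (19) holds and

$$
\omega(x)+\lambda\eta|x-x_0|^2>-\delta\qquad\text{for }x\in\mathcal C. \tag{20}
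$$

By $(*)$ there is a lower certificate $U$ with $U_l>a_l+\chi-\delta/\lambda$ on $\mathcal C$ for all $l$. Add the piece $(\psi,a,\gamma,\lambda)$ to its list. The old pieces still satisfy (4) wherever they attain the maximum.

Suppose the new piece attains the maximum at $(x,l)$. Then $x\in\mathcal C$ and $\psi(x)+v_l^{(\lambda)}\ge U_l(x)$, so

$$
\lambda\big(v_l^{(\lambda)}-a_l\big)>\lambda\eta|x-x_0|^2+2\delta .
$$

The minimum in (4) equals $\omega(x)+3r\delta/\lambda$. By (20), the left side of (4) exceeds $\delta$. The enlarged list is thus a lower certificate.

Its value at $(x_0,k)$ is at least $v_k^{(\lambda)}-3\delta/\lambda$. By (19) this exceeds $a_k=\underline V_k(x_0)$, which is a contradiction.

*Step 2: Conclusion.* In the mirrored game, the associated game $(-a,-\gamma,\lambda)$ has value $-v(\Delta;a,\gamma,\lambda)$. Step 1 applied to that game therefore shows that $\overline V$ is a subsolution. Theorem 9 gives $\overline V\le\underline V$.

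By (18), $V:=\underline V=\overline V$ is continuous and solves the limit system. It is the only solution by Theorem 9. This proves (ii).

By $(*)$, some lower certificate exceeds $V-\epsilon/2$ on $\{|x|\le1/\epsilon\}$. Proposition 8, with $\epsilon/2$, gives (iii) for Player 1, and the mirrored game gives it for Player 2. The counter strategies do not depend on $\Delta$, so (i) follows. ∎

## Appendix D Proofs for Section 5

**Proof of Theorem 10.** Let $\nu$ be the total number of moves in $\mathcal D$, and put $\bar R=\max R$. The sum of $R(k_n)$ and the number of such moves before stage $n$ is a supermartingale. So, after any history, the expected number of further such moves is at most $\bar R$. Hence

$$
\mathbb P(\nu\ge N)\le\bar R/N,\qquad\mathbb E(\nu-N)^+\le\bar R^2/N .
$$

Let $\mathcal G^N$ be the game in which all payments cease after the lump sum of the $N$th move in $\mathcal D$. Its reward differs from the original one by $O(1/N)$, uniformly in $\Delta$, the initial state and the strategies. It suffices to show that each $\mathcal G^N$ has a uniform value $V^N$. The $V^N$ then converge uniformly, and their limit is the uniform value of the original game.

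We argue by induction, starting from $V^0=0$. Let $\mathcal G'$ be the game in which a move $(k,i,j)\in\mathcal D$ ends play with the terminal payoff

$$
c(x,k,i,j)+\sum_lq(l|x,k,i,j)V_l^{N-1}(x).
$$

This payoff is bounded and continuous. Represented by absorbing modes as in Section 4, $\mathcal G'$ satisfies (A1) and (A2) with no lump sums. By Theorem 7 it has a uniform value, which we call $V^N$.

Fix $\epsilon>0$, and choose $T$ with $e^{-rT}\le\epsilon$. By the moment bounds there is $L$ such that

$$
\mathbb P\Big(\sup_{t\le T+1}|X_t|>L\Big)\le\epsilon
$$

for all $|x|\le1/\epsilon$, all $\Delta$ and all strategies.

In $\mathcal G^N$, let Player 1 use her strategy of Definition 1 for $\mathcal G'$, with accuracy $\epsilon$, up to and including the first move in $\mathcal D$. From the next stage on, she uses her strategy for $\mathcal G^{N-1}$ with accuracy $\min\{\epsilon,1/L\}$. The combined strategy does not depend on $\Delta$.

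If that first move occurs after time $T$, or if $|X|$ exceeds $L$ before time $T+1$, the expected loss relative to $\mathcal G'$ is $O(\epsilon)$, since all rewards are bounded. Otherwise the loss is at most $\epsilon$, plus the effect of the one period that follows the move. This effect tends to zero in expectation as $\Delta\to0$, uniformly over strategies, because $V^{N-1}$ is uniformly continuous on $\{|x|\le L\}$.

So Player 1 guarantees $V^N-C\epsilon$ for small $\Delta$ and $|x|\le1/\epsilon$, with $C$ independent of $\epsilon$. The argument for Player 2 is symmetric. ∎

**Proof of Corollary 11.** Replacing $\pi$ by $\pi'$ changes every reward by at most

$$
\sum_\alpha\mathbb E\int_0^\infty e^{-rt}|\pi_t^\alpha-\pi_t'^\alpha|\,dt,
$$

whatever $\Delta$ is. It therefore suffices to prove the claim for a class of flows that is dense in this norm.

Bounded simple adapted processes are dense. Their coefficients can be approximated by bounded continuous functions of finitely many earlier values of the coordinates of $B$. Each such value, taken at a time $s$, can be approximated by $\int\chi\cdot dB$ with $\chi$ deterministic, Lipschitz and supported in $[0,s]$. Finally, indicators of time intervals can be approximated by continuous functions.

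Hence flows of the form $F^\alpha(t,X_t^1,\dots,X_t^N)$ are dense, where $F^\alpha$ is bounded and continuous and $X_t^m=\int_0^t\chi_m\cdot dB$. The process $(t,X^1,\dots,X^N)$ is a diffusion with Lipschitz coefficients, so Theorem 7 applies to such flows. Its guarantees hold against opponents who observe $B$, as noted after the proof of Proposition 8. ∎
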